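\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}

\title[Indices as weighted Euler characteristics]{Fixed point indices as weighted Euler characteristics}
\author{Claude}
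\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrend expressed the virtual count of a critical locus as a weighted Euler characteristic, and Goresky-MacPherson did the same for the index of a weakly hyperbolic component of a fixed locus. In this paper, we prove that the index of every compact component of the fixed locus of an analytic map, or of the zero locus of an analytic vector field, is a weighted Euler characteristic whose weights agree at points with conjugate germs. Nothing is assumed about the dimension, the singularities or the derivative. As an application, we obtain a proportionality principle for indices.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The theorems of Poincar\'e-Hopf and Lefschetz write a global invariant of a compact manifold as a sum of indices, one for each connected component $K$ of the zero locus of a vector field or of the fixed locus of a map $f$. When $K$ is a point, the index $\ind(f,K)$ is read off from the germ of $f$ at that point. When $K$ has positive dimension, the index is an excess intersection number. In the holomorphic case it is the degree of the virtual fundamental class of $K$ (cf. \cite{BeFa}), and it involves characteristic classes of the normal cone of $K$. It is then not at all clear that the index can be recovered from the germs of $f$ at the individual points of $K$.

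Several results say that it can in special situations. If the graph of $f$ meets the diagonal cleanly along $K$, the index is $\pm\chi(K)$. Goresky and MacPherson \cite{GoMa} proved that the contribution of a \emph{weakly hyperbolic} component is the Euler characteristic of a constructible function of local traces, even with coefficients in a constructible complex. Ike, Matsui and Takeuchi \cite{IMT} treated smooth components along which $1$ is not an eigenvalue in the normal direction. For algebraic surfaces, S. Saito \cite{Sai} found a formula for arbitrary fixed curves, in terms of local multiplicities, Euler characteristics and self-intersection numbers. For the zero locus of a closed holomorphic $1$-form, and more generally for a symmetric obstruction theory, Behrend \cite{Behr} proved that the virtual count is the Euler characteristic weighted by a local invariant of the scheme.

These results leave open the general case, for instance that of a map tangent to the identity along a singular set in dimension at least three. The obstruction theory of a fixed locus is not symmetric, and no local invariant of the fixed scheme computes the index (cf. Example \ref{6.3}). The goal of this paper is to settle the general case for analytic maps and vector fields.

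\medskip

Let $f$ be a real analytic map or vector field on a manifold of any dimension, and let $K$ be a finite union of compact components $K_i$ of its fixed locus or zero locus. We prove that there is a constructible function $\nu:K\to\ZZ$ such that
\[ \ind(f,K_i)=\chi(K_i,\nu)\quad\text{for all } i, \]
and $\nu(x)=\nu(y)$ whenever the germs of $f$ at $x$ and $y$ are analytically conjugate (cf. Theorem \ref{6.1}). The second property is the content of the theorem. Since the manifold may be disconnected, one system of weights serves for any finite collection of maps. Our proof gives no closed formula for $\nu$, and we do not claim that $\nu$ is unique.

As an application, we show that components which contain the same germs in proportional amounts, measured by the Euler characteristic, have proportional indices. In particular the index is unchanged by cutting $K$ into pieces and reassembling them, and it is divisible by $\chi(K)$ if all the germs along $K$ are conjugate (cf. Corollary \ref{6.2}).

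The proof is an obstruction theory in which every choice is invariant under the pseudogroup $\Gamma$ of local symmetries of $f$. There need not be an invariant metric or partition of unity, so we replace nonzero vectors by convex cones which are not linear subspaces. Such cones form a compact space, and they can be moved between a filtered bundle and its associated graded bundle without choosing a splitting. They give a cohomology theory which refines the Euler class. We show by induction on blowups that all its classes for the tangent bundle have weighted Euler characteristics as their Euler numbers. The descent formalism is modeled on Voevodsky's completely decomposable topologies \cite{Voe} and on the extension criterion of Guill\'en-Navarro Aznar \cite{GuNa}. We also use functorial resolution of singularities \cite{BiMi, Wlo}, Melrose's blowups of manifolds with corners \cite{Mel} and MacPherson's graph construction \cite{Mac}.

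\medskip

The paper is arranged as follows. In \S\ref{sec2}, we set up descent for blowups of manifolds with corners. In \S\ref{sec3}, we introduce the complex of convex cones and its Euler map. In \S\ref{sec4}, we compare the complexes attached to the tangent bundles before and after a blowup. In \S\ref{sec5}, we prove that the Euler numbers are local. In \S\ref{sec6}, we deduce the formula for the index.

\medskip

All manifolds, maps and vector bundles are real analytic unless we say that they are only continuous. Holomorphic maps and vector fields are included by forgetting the complex structure. Cohomology has integer coefficients.

\bigskip

\section{Manifolds with corners and descent for blowups}\label{sec2}

\subsection{Weighted Euler characteristics and indices}\label{S2.1}
In this subsection, we fix our notation for the two sides of the formula.

A function on a compact subanalytic set $K$ is \emph{constructible} if it has the form $\nu=\sum m_a1_{A_a}$ for finitely many integers $m_a$ and compact subanalytic sets $A_a$. Its weighted Euler characteristic is $\chi(K,\nu)=\sum m_a\chi(A_a)$. For a subanalytic map $g:K'\to K$, the function $g_*\nu(x)=\chi(g^{-1}(x),\nu)$ is constructible and $\chi(K,g_*\nu)=\chi(K',\nu)$ (cf. \cite[\S9.7]{KaSc}).

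The index of a vector field at a compact component of its zero locus is the sum of the indices of the nearby zeros of a small generic perturbation. The index of a map $f$ at a compact component of its fixed locus is that of the vector field $x\mapsto-\exp_x^{-1}f(x)$, for any Riemannian metric.

\subsection{Equivariant manifolds with corners}\label{S2.2}
Let $M$ be a manifold and let $\Gamma$ be a pseudogroup of local analytic diffeomorphisms of $M$.

\begin{defi}\label{2.1}
A \emph{$\Gamma$-manifold} is a manifold with corners $F$ of pure dimension, together with
\begin{enumerate}
\item a map $p:F\to M$ and, for each $\gamma:U\to U'$ in $\Gamma$, an isomorphism $p^{-1}(U)\to p^{-1}(U')$ over $\gamma$, compatible with composition and restriction;
\item invariant closed embedded hypersurfaces $D_1,\dots,D_s$ with union $\partial F$, which are locally distinct coordinate hyperplanes.
\end{enumerate}
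Morphisms are equivariant analytic maps over $M$. We say that $F$ is \emph{$\Gamma$-connected} if it is nonempty and has no nontrivial invariant open and closed subset.
\end{defi}

A compact $\Gamma$-manifold is a finite disjoint union of $\Gamma$-connected ones, which we call its \emph{pieces}. We write $F_I=\bigcap_{i\in I}D_i$ and $F_\emptyset=F$. All vector bundles will be $\Gamma$-equivariant. We denote by $T_F$ the \emph{logarithmic} tangent bundle. In coordinates $x_i\ge0$, $y_j\in\RR$, it has the frame $x_i\partial_{x_i},\partial_{y_j}$. The section $n_i=x_i\partial_{x_i}$ of $T_F|_{D_i}$ does not depend on the coordinates, and these sections give exact sequences
\begin{equation}\label{2.2}
0\lra\RR^I\lra T_F|_{F_I}\lra T_{F_I}\lra0.
\end{equation}

A \emph{center} in $F$ is a compact invariant submanifold $C$ of pure positive codimension, locally given by the vanishing of some of the coordinates. It is \emph{neat} if only the $y_j$ are involved. Each piece of a center is neat or lies in $\partial F$. The \emph{blowup} $\pi:\Bl_CF\to F$ replaces $C$ by the bundle $S=\pi^{-1}(C)$ of normal rays which point into $F$ (cf. \cite{Mel}). It is a $\Gamma$-manifold with $S$ as a boundary hypersurface. If $C$ is a neat hypersurface, the blowup cuts $F$ along $C$. The \emph{root} $F^{1/N}\to F$ is the same topological space with the coordinates $x_i^{1/N},y_j$. A \emph{modification} is a finite composition of blowups and roots.

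We use principalization of ideals in the following form.

\begin{theo}\label{2.3}\cite{BiMi, Wlo}
Let $\fa$ be an invariant ideal sheaf of finite type on a $\Gamma$-manifold, whose zero set is compact and nowhere dense. Then there is a finite sequence of blowups, with centers over this zero set, after which $\fa$ is locally generated by a monomial in the boundary coordinates.
\end{theo}

The cited algorithms give ordinary blowups, along smooth centers which have normal crossings with the boundary and the exceptional divisors. They commute with local analytic isomorphisms, so the centers are invariant. Our blowup maps to the ordinary one by a map which induces isomorphisms of local rings, and so the whole sequence pulls back.

\begin{lemm}\label{2.4}
Let $F'$ be compact and $\Gamma$-connected.
\begin{enumerate}
\item After a modification of $F'$, a given homomorphism of vector bundles has constant rank in the interior, and its kernel and image there extend to subbundles. The same holds for sums and intersections of subbundles.
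\item A morphism $g:F'\to F$ whose image is not contained in a center $C$ lifts uniquely to $\Bl_CF$ after a modification of $F'$. Any morphism $F'\to F$ lifts uniquely to $F^{1/N}$ after a modification of $F'$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (1), principalize the ideal of minors whose size is the generic rank. For (2), note that $g^{-1}(C)$ is nowhere dense, by analytic continuation and $\Gamma$-connectedness. After principalization, the vector of equations of $C$ pulls back to a monomial times a nowhere vanishing vector. This defines the lift. Likewise we can make each $g^*x_i$ either zero or a monomial times a positive unit, and then pass to a root of $F'$.
\end{proof}

In particular, the modifications of a compact $\Gamma$-manifold form a cofiltered system.

\subsection{Descent}\label{S2.3}
Fix a $\Gamma$-manifold $Y$, not necessarily compact. By a \emph{presheaf over $Y$} we mean a presheaf $P$ of abelian groups on the category of compact $\Gamma$-connected $\Gamma$-manifolds over $Y$. For any compact $F$ over $Y$, let $P(F)$ be the direct sum of the values on its pieces. The \emph{stalk} of $P$ at $F$ is
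\[ P_{(F)}=\varinjlim P(\tF), \]
where $\tF$ runs over the modifications of $F$. A map of complexes of presheaves is a \emph{weak equivalence} if it is a quasi-isomorphism on all stalks.

Stalks are exact and commute with direct sums. Hence the quotient of the category of presheaves by those with zero stalks is a Grothendieck category. Functorial fibrant replacement in its injective model structure (cf. \cite{Hov}) gives a weak equivalence $P\to RP$ for every complex $P$. For a closed subset $A$ of a $\Gamma$-manifold over $Y$, let $\ZZ_A$ be the presheaf freely generated by the morphisms with image in $A$. We put
\[ h^i(A,B;P)=H^i\mathrm{Hom}(\ZZ_A/\ZZ_B,RP)\quad\text{for } B\subset A, \]
and omit $B$ when it is empty. Thus $h^i(F;P)=H^i(RP(F))$.

\begin{lemm}\label{2.5}
Let $F$ be a compact $\Gamma$-manifold over $Y$.
\begin{enumerate}
\item $\varinjlim h^i(\tF;P)=H^i(P_{(F)})$.
\item Roots induce isomorphisms on $h^i$. For $\tF=\Bl_CF$, we have $h^i(F,C)=h^i(\tF,S)$ and $h^i(F,\partial F\cup C)=h^i(\tF,\partial\tF)$. Hence there is an exact sequence
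\begin{equation}\label{2.6}
h^{i-1}(S)\lra h^i(F)\lra h^i(\tF)\oplus h^i(C)\lra h^i(S).
\end{equation}
\item The groups $h^i(F,\partial F;P)$ are computed by the total complex of
\begin{equation}\label{2.7}
RP(F)\lra\bigoplus_{|I|=1}RP(F_I)\lra\bigoplus_{|I|=2}RP(F_I)\lra\cdots.
\end{equation}
Without its first term, this complex computes $h^{i-1}(\partial F;P)$, even if only $\partial F$ is compact.
\item If $P$ takes roots to quasi-isomorphisms and blowup squares to homotopy cartesian squares, then $h^i(F;P)=H^i(P(F))$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) holds because $P\to RP$ is a weak equivalence. By Lemma \ref{2.4}, the maps $\ZZ_{\tF}/\ZZ_S\to\ZZ_F/\ZZ_C$, $\ZZ_{\tF}/\ZZ_{\partial\tF}\to\ZZ_F/\ZZ_{\partial F\cup C}$ and $\ZZ_{F^{1/N}}\to\ZZ_F$ are isomorphisms on stalks. This proves (2). A $\Gamma$-connected manifold which maps into $\partial F$ maps into some $D_i$. So the alternating complex of the $\ZZ_{F_I}$ with $I\ne\emptyset$ resolves $\ZZ_{\partial F}$, and (3) follows. For (4), let $Q$ be the cone of $P\to RP$. By induction on dimension, $Q(C)$ and $Q(S)$ are acyclic. Hence $Q(F)\to Q(\tF)$ is a quasi-isomorphism for every modification, and the colimit is acyclic.
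\end{proof}

By (4), the groups $h^i$ do not change when we restrict $P$ to a $\Gamma$-manifold over $Y$. Also by (4), singular cochains with coefficients in a local system give ordinary cohomology.

\bigskip

\section{The complex of convex cones}\label{sec3}

In this section, we attach to a vector bundle $E$ a complex of presheaves $\cK_E$ which refines its Euler class. We show that it is unchanged when $E$ is replaced by an associated graded bundle.

\subsection{Cones in a vector space}\label{S3.1}
A \emph{cone} in a finite dimensional real vector space $V$ is a closed convex polyhedral cone. We call it \emph{one-sided} if it is not a linear subspace, or equivalently if its relative interior does not contain $0$. Let $\cK(V)$ be the complex which in degree $-k$ is freely generated by the chains $C_1\subsetneq\cdots\subsetneq C_k$ of one-sided cones. The differential is the alternating sum of deletions. The empty chain, in degree $0$, is denoted by $1$.

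Let $V'\subset V$ be a subspace with quotient map $q:V\to V''$. Following a chain in $V'$ by the preimage of a chain in $V''$ defines a map of complexes
\[ \imath:\cK(V')\otimes\cK(V'')\lra\cK(V). \]

\begin{lemm}\label{3.1}
There are a chain map $\tau$ with $\tau\imath=\id$ and a homotopy $H$ between $\imath\tau$ and $\id$, with the following property. For $\sigma=(C_1,\dots,C_k)$, every cone in $\imath\tau(\sigma)$ and $H(\sigma)$ is a sum of some of the cones $C_a$, $C_a\cap V'$ and $V'$. The formulas depend only on the inclusions among these sums and on which of them are one-sided.
\end{lemm}
\begin{proof}
Let $\Sigma$ be the simplicial complex whose simplices are the finite sets of cones all of whose nonempty partial sums are one-sided. Its augmented oriented chain complex contains $\cK(V)$. Barycentric subdivision gives a retraction onto $\cK(V)$,
\begin{equation}\label{3.2}
r[C_1,\dots,C_k]=\sum_{w\in S_k}\mathrm{sgn}(w)\,(C_{w1},\,C_{w1}+C_{w2},\,\dots,\,C_{w1}+\cdots+C_{wk}),
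\end{equation}
where chains with a repetition are zero.

A cone $C$ is a subspace if and only if both $q(C)$ and $C\cap V'$ are. Say that a one-sided cone $C$ has type I if $q(C)$ is one-sided, and type II otherwise. In the second case $C\cap V'$ is one-sided. Put
\[ \alpha(C)=C,\ \ \beta(C)=C+V'\ \text{ in type I},\qquad \alpha(C)=\beta(C)=C\cap V'\ \text{ in type II}. \]
For a chain $\sigma$, the set $\sigma\cup\alpha(\sigma)$ is a simplex of $\Sigma$. Indeed, a partial sum either equals some $C_a$, or meets $V'$ in $C_b\cap V'$ for some $C_b$ of type II. The set $\alpha(\sigma)\cup\beta(\sigma)$ is a simplex too. Indeed, a partial sum either has image $q(C_a)$ for some $C_a$ of type I, or equals $C_b\cap V'$ for some $C_b$ of type II.

The simplex $\beta(\sigma)$ is totally ordered and lies in the image of $\imath$, on which $\beta$ is the identity. This defines $\tau$. Let $H$ be the sum of the prism operators from $\id$ to $\alpha$ and from $\alpha$ to $\beta$, followed by $r$.
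\end{proof}

Let $\cV$ be a finite family of subspaces of $V$. A \emph{cell} is a connected component of the set of vectors which lie in the members of a given subfamily and in no others. We say that a closed convex conic set is \emph{adapted} to $\cV$ if it is a union of cells. There are only finitely many such sets. Convergence of cones means Hausdorff convergence of their intersections with the unit ball. We count $V$ as the empty intersection of members of $\cV$.

\begin{lemm}\label{3.3}
\begin{enumerate}
\item The sets adapted to $\cV$ are exactly the cones each of whose faces spans an intersection of members of $\cV$.
\item Suppose that $\cV_t\to\cV$ memberwise, that $C_t\to C$, and that every face of the cone $C_t$ spans a member of $\cV_t$. Then $C$ is adapted to $\cV$. If every $C_t$ is one-sided, so is $C$.
\end{enumerate}
\end{lemm}
\begin{proof}
We begin with (2). Passing to a subsequence, we may assume that the faces of $C_t$ converge and that each spans a member with a fixed label. Let $V_0\in\cV$ be the limit of the spans of the $C_t$, and let $B\subset C$ be the union of the limits of the facets. By induction on dimension, $B$ is a union of cells. The set $C\setminus B$ is open and closed in $V_0\setminus B$, because near a point of $V_0\setminus B$ the cone $C_t$ has no relative boundary for large $t$. Hence $C$ is a union of cells.

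Fix an inner product. A one-sided cone $C_t$ contains a unit vector $w_t$ with $\langle w_t,C_t\rangle\ge0$. To find it, take the unit vectors of $C_t$ orthogonal to $C_t\cap-C_t$, and normalize the point of their convex hull nearest to $0$. A limit $w\in C$ of the $w_t$ satisfies $\langle w,C\rangle\ge0$, so $-w\notin C$.

One direction of (1) follows from (2) for a constant sequence. Conversely, an adapted set $C$ spans an intersection $V_0$ of members of $\cV$. Consider the hyperplanes of $V_0$ which are such intersections. Subspaces of codimension at least two do not disconnect their chambers, so $C$ is a convex union of closed chambers. Thus $C$ is polyhedral and its facets are adapted. We conclude by induction.
\end{proof}

\begin{lemm}\label{3.4}
Let $\cV$ be a finite family of continuous subbundles of a vector bundle on a metrizable space $B$.
\begin{enumerate}
\item If all intersections of members of $\cV$ have locally constant rank, then the adapted cones in the fibers form a finite covering space of $B$. Inclusions among them and one-sidedness are locally constant.
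\item Let $B^\circ\subset B$ be dense and open, and suppose that each point of $B$ has arbitrarily small neighborhoods which meet $B^\circ$ in a connected set. Then a continuous family of one-sided cones on $B^\circ$, all of whose faces span members of $\cV$, extends to a continuous family of one-sided adapted cones on $B$.
\end{enumerate}
\end{lemm}
\begin{proof}
In (1), the hyperplane arrangements used in the last proof have locally constant intersection lattices. So their chambers vary continuously and have locally constant sign vectors. An adapted cone is an intersection of half-spaces of such an arrangement with nonempty interior, and (1) follows. In (2), the set of limits of the family at a point is finite by Lemma \ref{3.3}. It is also a decreasing intersection of compact connected sets. Hence it is a single cone.
\end{proof}

\subsection{Families of cones and the Euler map}\label{S3.2}
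Let $E$ be a vector bundle of rank $e$ on a $\Gamma$-manifold $Y$. We suppress pullbacks from the notation.

\begin{defi}\label{3.5}
A \emph{family} over $F\to Y$ is an invariant continuous family of one-sided cones in $E|_F$, adapted at every point to some fixed finite set of invariant analytic subbundles of $E|_F$. For $\Gamma$-connected $F$, the complex $\cK_E(F)$ is generated by the chains of families, as in \S\ref{S3.1}. Pullback, with degenerate chains sent to zero, makes $\cK_E$ a complex of presheaves. We write $h^i(A,B;E)$ for $h^i(A,B;\cK_E)$.
\end{defi}

Twisting $E$ by an invariantly oriented line bundle does not change $\cK_E$. The empty chain gives a map $\ZZ\to\cK_E$ from the constant presheaf, and a class $1\in h^0(F;E)$. Since $\cK^0_E=\ZZ$ and $\cK_E^i=0$ for $i>0$, Lemma \ref{2.5} (1) implies the following.

\begin{lemm}\label{3.6}
After a modification of $F$, a given class in $h^i(F;E)$ becomes zero if $i>0$, and becomes a multiple of $1$ on each piece if $i=0$.
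\end{lemm}

Choose a continuous metric on $E$, which need not be invariant. The \emph{Steiner point} $s(C)$ of a cone $C$ is the mean of the nearest point projection onto $C$ with respect to the standard Gaussian measure. It depends continuously on $C$, lies in its relative interior, and is additive for orthogonal direct sums. For a chain of one-sided cones, a convex combination of the $s(C_a)$ lies in the relative interior of the largest cone involved, so it is nonzero. Thus a chain $\sigma$ of $k$ families gives a map
\[ s_\sigma:\Delta^k\times F\lra E, \]
affine on each simplex with vertices $0,s(C_1),\dots,s(C_k)$. The face opposite to $0$ misses the zero section.

Let $\cC_E^i(F)$ be the group of normalized singular cochains of degree $e+i$ on $F$ with coefficients in the orientation sheaf $o_E$. Choose a normalized Thom cocycle on the pair $(E,E\setminus0)$. Pulling it back by $s_\sigma$ and taking the slant product with $\Delta^k$ defines, with the usual signs, a map of complexes $\eps:\cK_E\to\cC_E$. It induces the \emph{Euler map}
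\[ \eps:h^i(F,\partial F;E)\lra H^{e+i}(F,\partial F;o_E), \]
and likewise for $F$ and $\partial F$. The class $\eps(1)$ is the Euler class. Any two choices of metric and Thom cocycle extend to $E\times[0,1]$, so they give naturally homotopic maps.

\begin{defi}\label{3.7}
An \emph{equivalence} $E_1\sim E_2$ of vector bundles on $Y$ consists of a continuous isomorphism $\theta:E_1\to E_2$ which is invariant on orientation sheaves, and a zigzag of weak equivalences between the diagrams
\[ \ZZ\lra\cK_{E_j}\lra\cC_{E_j},\qquad j=1,2. \]
The zigzag should be the identity on $\ZZ$, and should identify the two maps $\ZZ\to\cC_{E_j}$ as $\theta$ does by transport of the Thom class.
\end{defi}

An equivalence identifies the groups $h^i(A,B;E_j)$ over $Y$. The identification respects pullbacks, coboundaries, the class $1$ and the Euler maps.

\begin{prop}\label{3.8}
\begin{enumerate}
\item If $0\to E'\to E\to E''\to0$ is exact, then $E\sim E'\oplus E''$.
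\item There are natural isomorphisms $h^i(A,B;\RR\oplus E)\cong h^{i+1}(A,B;E)$, compatible with the Euler maps up to sign.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that $\imath:\cK_{E'}\otimes\cK_{E''}\to\cK_E$ is a weak equivalence. Let $\sigma$ be a chain of families over $F$, adapted to $\cV$. Form all intersections of members of $\cV\cup\{E'\}$, then all sums of these, and then all intersections of these sums. By Lemma \ref{2.4}, after a modification they have locally constant rank in the interior of $F$ and extend to subbundles. We can arrange the same for their images in $E''$. Call the resulting set of subbundles of $E$ by $\cV'$.

A face of a sum of cones is a sum of faces. A face of $C\cap E'$ spans the intersection of $E'$ with the span of a face of $C$. Hence in the interior, all faces of the cones in Lemma \ref{3.1} span members of $\cV'$. A sum is the smallest adapted cone containing its terms, and an intersection is the largest one contained in its terms. So these cones vary continuously by Lemma \ref{3.4} (1), and the formulas for $\tau(\sigma)$ and $H(\sigma)$ are constant on the interior of each piece. The cones extend to families by Lemma \ref{3.4} (2). Thus $\tau$ and $H$ are defined on the stalks. They satisfy the identities of Lemma \ref{3.1}, because a family is determined by its values in the interior.

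For (1), apply this to both $E$ and $E'\oplus E''$. Let $\theta$ be given by a continuous splitting, and use a metric for which the splitting is orthogonal. Then the two composites $\eps\circ\imath$ are equal.

For (2), the complex $\cK_\RR$ is $\ZZ^2\to\ZZ$, with cohomology generated by $(\RR_{\ge0})-(\RR_{\le0})$. Multiplication by this cycle is therefore a weak equivalence $\cK_E[1]\to\cK_{\RR\oplus E}$. It replaces the simplex $s_\sigma$ by the double pyramid over it with apexes $\pm1\in\RR$. This pyramid and the prism $[-1,1]\times s_\sigma$ define the same class relative to the complement of the zero section, and by acyclic models they are homotopic naturally in $\sigma$. Finally, the slant product of a Thom cocycle of $\RR\oplus E$ with $[-1,1]$ is a Thom cocycle of $E$.
\end{proof}

\bigskip

\section{Invariance under elementary transformations}\label{sec4}

In this section, we compare two vector bundles which differ along the boundary.

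Let $L$ be an invariantly oriented line bundle on a $\Gamma$-manifold $Y$, with an invariant section $\rho\ge0$. An \emph{elementary transformation} is a pair of homomorphisms $\phi:E_1\to E_2$ and $\psi:E_2\to E_1\otimes L$ which in suitable local frames have the block form
\[ \phi=\mathrm{diag}(1,\rho),\qquad\psi=\mathrm{diag}(\rho,1). \]
The goal of this section is to prove the following.

\begin{prop}\label{4.1}
An elementary transformation gives an equivalence $E_1\sim E_2$, whose isomorphism $\theta$ is homotopic to $\phi$ over the set $\rho>0$.
\end{prop}

We will join $E_1$ to $E_2$ by MacPherson's graph construction. A family of cones may degenerate at several intermediate scales, so we have to allow subdivisions of the parameter interval.

Let $T$ be a $\Gamma$-manifold. Take invariantly oriented line bundles $L_0,\dots,L_m$ on $T$ and nonnegative homomorphisms $\rho_j:L_{j-1}\to L_j$. Compactify the nonnegative part of $L_j$ to a bundle with fiber $[0,\infty]$ and coordinate $v_j$. The associated \emph{broken interval} is
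\[ W=\{(v_0,\dots,v_m)\ :\ v_j=\rho_jv_{j-1}\}\lra T. \]
Where $\rho_j=0$, the equation means that $v_j=0$ or $v_{j-1}=\infty$. Each fiber is an arc from $(0,\dots,0)$ to $(\infty,\dots,\infty)$. These ends form two copies $T_0$ and $T_\infty$ of $T$. The group $G=\RR_{>0}$ acts on $W$ by scaling all the $v_j$. We allow $m=-1$, in which case $W=T$. A morphism of broken intervals is a map over a morphism of the bases, which is equivariant for $\Gamma$ and $G$ and is locally the restriction of an analytic map.

Suppose that $T$ is compact and $\Gamma$-connected. We call $W$ \emph{generic} if no $\rho_j$ is identically zero. A \emph{refinement} of a generic $W$ is obtained by modifying $T$ so that the $\rho_j$ are positive in the interior, and then, if $m\ge0$, adding further coordinates of the form $\mu v_0$. Here $\mu$ is the canonical meromorphic section of the line bundle of an invariant divisor supported on $\partial T$. We call such a $\mu v_0$ a \emph{scale}, and allow rational coefficients in the divisor.

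\begin{lemm}\label{4.2}
Given finitely many scales, there is a refinement on which each of them is locally a positive unit times one of the coordinates.
\end{lemm}
\begin{proof}
Make the $\rho_j$ monomial and add the old coordinates to the list. A root makes all the coefficients integral. For each pair of scales, principalize the ideal generated by the numerator and the denominator of their ratio. Then the scales are locally totally ordered by divisibility. Now sort the coefficients along each piece of each boundary hypersurface. We obtain an increasing sequence of invariant divisors, which is locally a permutation of the given ones. It defines the refinement.
\end{proof}

Over $Y$, consider the broken interval $W_Y=\{v_1=\rho v_0\}$, where $L_0=\RR$ and $L_1=L$. It carries the subbundle
\[ \EE=\{(e_1,e_2)\ :\ e_2=v_0\,\phi e_1,\ \ \psi e_2=v_1e_1\}\subset E_1\oplus E_2. \]
In the local frames, $\EE$ is the graph of $v_0$ on the first block plus the graph of $v_1$ on the second. This description also makes sense at infinity. So $\EE$ is $E_1$ on $Y_0$ and $E_2$ on $Y_\infty$. It is $G$-invariant if $G$ acts on $E_2$ by scaling.

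We repeat the construction of \S\ref{S2.3} for presheaves on the category of broken intervals with a morphism to $W_Y$ and a compact $\Gamma$-connected base. Stalks are now taken at the generic $W$, as colimits over refinements. These colimits are filtered by Lemma \ref{4.2}. Denote the resulting groups by $h^i_G$. Let $\cK^G$ be defined as in Definition \ref{3.5}, using families and subbundles of $\EE$ which are also $G$-invariant. As before, we have maps $\ZZ\to\cK^G\to\cC_\EE$.

\begin{lemm}\label{4.3}
If $W$ is generic, the restriction $\cK^G_{(W)}\to\cK^G_{(T_0)}$ is a quasi-isomorphism. The same holds for $T_\infty$.
\end{lemm}
\begin{proof}
We may assume that $m\ge0$. The open set $0<v_0<\infty$ is a $G$-torsor over $T$, and there $\EE$ descends to a bundle $\bar E$ on $T$. We claim that
\begin{equation}\label{4.4}
\cK^G_{(W)}\cong(\cK_{\bar E})_{(T)}.
\end{equation}
The map is injective because the torsor is dense. For surjectivity, take a family in $\bar E$. After modifying $T$, in the interior its faces span members of a finite set of invariant subbundles $V$ of $\bar E$. On the torsor, such a $V$ is a $G$-invariant subbundle of $E_1\oplus E_2$. Its Pl\"ucker vector has the form $\sum_kp_kv_0^k$, where $p_k$ is an invariant section on $T$ of the summand of weight $k$, twisted by a line bundle. Principalize the ideals of the nonzero $p_k$, and let $\mu_k$ be the resulting monomials. Apply Lemma \ref{4.2} to the scales $(\mu_l/\mu_k)^{1/(l-k)}v_0$ for $k<l$. Then locally on the refinement, one of the terms $\mu_kv_0^k$ divides all the others. So $V$ extends to an analytic subbundle.

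Near a point of the refinement, the locus over the interior of $T$ where $0<v_0<\infty$ is given by linear inequalities in logarithmic coordinates. Hence Lemma \ref{3.4} (2) applies and the family extends. This proves \eqref{4.4}.

After a further modification, $\EE\cap E_2$ defines a subbundle $\bar E'$ of $\bar E$, with quotient map $q:\bar E\to\bar E''$. Over the interior of $T$, the limit of the orbit of a cone $C$ as $v_0\to0$ is $(C\cap\bar E')\times q(C)$. Accordingly, $\EE|_{T_0}$ is identified there with $\bar E'\oplus\bar E''$, up to twisting the summands by oriented line bundles. The $G$-invariant cones in it are the products. The identification may degenerate along $\partial T$, but this does not affect the stalks, by Lemmas \ref{2.4} (1) and \ref{3.4} (2).

The limit map commutes with the maps $\imath$ from $(\cK_{\bar E'}\otimes\cK_{\bar E''})_{(T)}$. Both maps $\imath$ are quasi-isomorphisms by the proof of Proposition \ref{3.8}, since the formulas of Lemma \ref{3.1} take products to products. For $T_\infty$, exchange $E_1$ and $E_2$.
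\end{proof}

\begin{lemm}\label{4.5}
For $P=\cK^G$ or $\cC_\EE$ and for every broken interval $W$, we have $h^i_G(W,T_0;P)=h^i_G(W,T_\infty;P)=0$ for all $i$.
\end{lemm}
\begin{proof}
We treat $T_0$, by induction on $\dim T$. The proofs of Lemma \ref{2.5} (2) and (3) apply to the pullbacks of $W$ to blowups, roots, centers and faces of $T$. By induction, $h^i_G(W,T_0)$ is therefore unchanged by modifications of $T$, and
\begin{equation}\label{4.6}
h^i_G(W,T_0)=h^i_G(W,T_0\cup W|_{\partial T}).
\end{equation}
If some $\rho_j$ is identically zero, then $W$ is the union of two shorter broken intervals $W^-\supset T_0$ and $W^+$, glued along an end $T^+_0$. We have $\ZZ_W/\ZZ_{W^-}=\ZZ_{W^+}/\ZZ_{T_0^+}$ on stalks. So the exact sequence of the triple $(W,W^-,T_0)$ reduces us to the case of generic $W$.

Adding coordinates does not change the stalks of $\ZZ_W/\ZZ_{W|_{\partial T}}$. Indeed, consider a morphism from a generic broken interval whose base does not map into $\partial T$. Either it lands in an end, where it lifts, or the new coordinates pull back to scales after a modification of its base. In the second case it lifts uniquely after a refinement, by Lemma \ref{4.2}.

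By \eqref{4.6}, the group $h^i_G(W,T_0;P)$ is thus unchanged by refinements. In the colimit it becomes the cohomology of the fiber of $P_{(W)}\to P_{(T_0)}$. This vanishes for $\cK^G$ by Lemma \ref{4.3}. It vanishes for $\cC_\EE$ because $W$ deformation retracts onto $T_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{4.1}]
For $T\to Y$, let $W_T$ be the pullback of $W_Y$. On the ends of $W_Y$, the group $G$ acts on $\EE$ by scalars, so every cone is $G$-invariant. We obtain maps of complexes of presheaves in $T$,
\[ \cK_{E_1}(T)\to R\cK^G(T_0)\leftarrow R\cK^G(W_T)\to R\cK^G(T_\infty)\leftarrow\cK_{E_2}(T). \]
The outer maps are weak equivalences by construction, and the inner ones by Lemma \ref{4.5}. They commute with $1$, and map to the analogous zigzag for $\cC_\EE$. The latter is induced by restricting singular cochains from $W_T$ to its ends. Since $W_Y$ is homeomorphic to $Y\times[0,1]$ over $Y$, the bundle $\EE$ gives the required $\theta$. Over $\rho>0$ it is the graph of $v_0\phi$, so $\theta$ is homotopic to $\phi$ there.
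\end{proof}

\begin{coro}\label{4.7}
For a modification $\pi:\tF\to F$ and any vector bundle $N$ on $\tF$, we have $T_{\tF}\oplus N\sim\pi^*T_F\oplus N$.
\end{coro}
\begin{proof}
For a root, $d\pi$ is an isomorphism. For a blowup, let $\rho$ define the exceptional hypersurface. If the center is $\{x_i=y_j=0: i\in I,j\in J\}$, then in projective coordinates $d\pi:T_{\tF}\to\pi^*T_F$ has $|J|$ elementary divisors $\rho$, and the others are $1$. So $\phi=d\pi\oplus\id_N$ and $\psi=\rho\phi^{-1}$ form an elementary transformation.
\end{proof}

We write $\pi^!:h^i(F;T_F\oplus N)\to h^i(\tF;T_{\tF}\oplus\pi^*N)$ for the pullback followed by this equivalence. Note that $\pi^!1=1$.

\bigskip

\section{Locality of Euler numbers}\label{sec5}

In this section, $F$ is a compact $\Gamma$-manifold of dimension $d$. We abbreviate
\[ h^i(F)=h^i(F;T_F),\qquad h^i_c(F)=h^i(F,\partial F;T_F). \]
The bundle $T_F$ has the same orientation sheaf as $F$. So the Euler map takes $h^0_c(F)$ to $H^d(F,\partial F;o_F)=H_0(F)$, and assigns an integer to each connected component.

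\begin{defi}\label{5.1}
A class in $H_0(F)$ is \emph{local} if there is a $\Gamma$-invariant constructible function $\nu$ on $F$ such that its degree on each connected component $F'$ is $\chi(F',\nu)$.
\end{defi}

Local classes form a subgroup. They are preserved by pushforward along morphisms and by multiplication with invariant locally constant signs. The goal of this section is to prove the following.

\begin{theo}\label{5.2}
For every $x\in h^0_c(F)$, the class $\eps(x)$ is local.
\end{theo}

We begin with a vanishing theorem.

\begin{prop}\label{5.3}
For every vector bundle $N$ on $F$ and every $i>0$, we have $h^i(F;T_F\oplus N)=0$.
\end{prop}
\begin{proof}
We use induction on $d$. Let $\pi$ be the blowup of a center $C$. By Proposition \ref{3.8} (1), $T_F|_C\oplus N$ is equivalent to a bundle of the form $T_C\oplus N'$. Hence $h^i(C;T_F\oplus N)=0$. By Corollary \ref{4.7}, \eqref{2.2} and Proposition \ref{3.8},
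\begin{equation}\label{5.4}
h^{i-1}(S;\pi^*T_F\oplus N)\cong h^{i-1}(S;\RR\oplus T_S\oplus N)\cong h^i(S;T_S\oplus N)=0.
\end{equation}
So $\pi^!$ is injective in degree $i$ by \eqref{2.6}. It follows that pullback to any modification is injective, and Lemma \ref{3.6} finishes the proof.
\end{proof}

\begin{coro}\label{5.5}
Let $E=T_F\oplus N$.
\begin{enumerate}
\item $h^i(F,\partial F;E)=0$ for $i>0$, and $h^0(F,\partial F;E)\to h^0(F;E)$ is surjective.
\item The group $h^{-1}(\partial F;E)$ is generated by the images of the groups
\[ h^{-1}(D_j,\partial D_j;E)\cong h^0(D_j,\partial D_j;T_{D_j}\oplus N). \]
This holds even if only $\partial F$ is compact.
\end{enumerate}
\end{coro}
\begin{proof}
In \eqref{2.7}, the face $F_I$ contributes $h^{i-|I|}(F_I;E)\cong h^i(F_I;T_{F_I}\oplus N)$ in total degree $i$. This vanishes for $i>0$, which gives (1). The terms with $j\in I$ form a subcomplex, namely the complex \eqref{2.7} of $D_j$, shifted. The direct sum of these subcomplexes maps onto the subcomplex of terms with $I\ne\emptyset$. The kernel is built from copies of the same terms, so it has no cohomology in positive degrees. This gives (2).
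\end{proof}

We prove Theorem \ref{5.2} by induction on $d$. For the rest of this section, we assume it in dimensions less than $d$. By Corollary \ref{5.5}, the map $h^0_c(F)\to h^0(F)$ is surjective, and its kernel is generated by coboundaries from the $h^0_c(D_j)$. In singular cohomology the coboundary is, up to sign, the pushforward $H_0(D_j)\to H_0(F)$. So $\eps$ takes the kernel to local classes.

We say that $x\in h^0(F)$ is \emph{good} if one lift of $x$ to $h^0_c(F)$ has a local image under $\eps$. Then every lift does. The good classes form a subgroup, and we must show that it is all of $h^0(F)$.

\begin{lemm}\label{5.6}
The class $1$ is good.
\end{lemm}
\begin{proof}
On $F_I$, the rays spanned by the $n_i$ with $i\in I$ are linearly independent. Applying \eqref{3.2} to them gives a cochain $c_I\in\cK_{T_F}^{-|I|}(F_I)$, with $c_\emptyset=1$. With the usual signs, $(c_I)$ is a cocycle of \eqref{2.7} which lifts $1$.

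Attach an outer collar to $F$ by gluing in the spaces $F_I\times\Delta^{|I|}$. The maps $s_\sigma$ for the chains in the $c_I$ form a continuous section of $T_F$ on the enlarged manifold, and $\eps(c_I)$ is its relative Euler class. On the new boundary, this section is a nonzero combination of the $n_i$ with nonnegative coefficients. Under the continuous isomorphism of $T_F$ with the ordinary tangent bundle which sends $x_i\partial_{x_i}$ to $\partial_{x_i}$, it points inward. By the Poincar\'e-Hopf theorem, the degree on a component $F'$ is $(-1)^d\chi(F')$.
\end{proof}

\begin{lemm}\label{5.7}
Let $\pi:\tF\to F$ be the blowup of $C$ and let $x\in h^0(F)$. Suppose that $C\subset\partial F$, or that $C$ is neat and $x$ vanishes in $h^0(C;T_F)$. If $\pi^!x$ is good, so is $x$.
\end{lemm}
\begin{proof}
Lemma \ref{2.5} and Corollary \ref{4.7} give an exact sequence
\begin{equation}\label{5.8}
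h^0_c(\tF)\lra h^0_c(F)\lra h^0(\partial F\cup C,\partial F;T_F)\lra h^1_c(\tF)=0.
\end{equation}
Under $\eps$, the first map becomes $\pi_*:H_0(\tF)\to H_0(F)$. If $z\in h^0_c(\tF)$ maps to a lift of $x$, then $z$ is a lift of $\pi^!x$. So it suffices to find a lift of $x$ which vanishes in the third group. If $C\subset\partial F$, that group is zero.

If $C$ is neat, the third group is $h^0(C,\partial C;T_F)$. The image of any lift of $x$ in it dies in $h^0(C;T_F)$. By Corollary \ref{5.5} for $C$, this image is a sum of coboundaries of classes in the groups $h^0(C\cap D_j,\partial(C\cap D_j);T_{D_j})$. These classes extend to $h^0_c(D_j)$, by \eqref{5.8} for the center $C\cap D_j$ in $D_j$. Subtracting the coboundaries of the extensions gives the required lift.
\end{proof}

By \eqref{2.6} and \eqref{5.4}, for every center $C$ the map
\begin{equation}\label{5.9}
h^0(F)\lra h^0(\Bl_CF)\oplus h^0(C;T_F)
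\end{equation}
is surjective.

\begin{proof}[Proof of Theorem \ref{5.2}]
We prove the following statement by induction on $k\le d$, for all compact $F$ of dimension $d$ at once.

\smallskip
$(*_k)$ \emph{Let $C\subset F$ be a neat center of dimension $k$. Then every $x\in h^0(F)$ whose pullback to $\Bl_CF$ vanishes is good.}
\smallskip

\noindent For $k=d$ we take $C=F$ and $\Bl_CF=\emptyset$, so $(*_d)$ is the theorem. Assume $(*_l)$ for all $l<k$.

We first observe the following. Let $\pi$ be the blowup of a center $Z$ which lies in $\partial F$, or is neat of dimension less than $k$. If $\pi^!x$ is good, then so is $x$. In the first case this is Lemma \ref{5.7}. In the second case, \eqref{5.9} gives a class $x'$ with $x'|_Z=x|_Z$ and $\pi^!x'=0$. It is good by induction, and $x-x'$ is good by Lemma \ref{5.7}. The same conclusion is clear if $\pi$ is a root.

Now let $C$ and $x$ be as in $(*_k)$. By Lemma \ref{3.6}, there is a modification of $C$ on which $x|_C$ becomes a multiple of $1$ on each piece. Factor it into roots and blowups of $\Gamma$-connected centers. We reduce to the case where there are no steps.

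Suppose that the first step blows up $Z\subset C$. Let $\pi:F_1\to F$ be the blowup of $F$ along $Z$. The strict transform $C_1=\Bl_ZC$ is neat in $F_1$. If $k<d$, the ideal of $C$ pulls back to a monomial ideal on $\Bl_{C_1}F_1$, so this manifold maps to $\Bl_CF$. Hence $\pi^!x$ vanishes on $\Bl_{C_1}F_1$. Since equivalences respect pullbacks and $1$, the restriction of $\pi^!x$ to $C_1$ needs one step fewer. By the observation above, we may replace $(F,C,x)$ by $(F_1,C_1,\pi^!x)$. If the first step is a root, we take the same root of $F$.

We may therefore assume that $x$ restricts to $m_a\cdot1$ on each piece $C_a$ of $C$. If $k=d$, we are done by Lemma \ref{5.6}. If $k<d$, use \eqref{5.9} to choose $\delta_a\in h^0(F)$ which is $1$ on $C_a$ and $0$ on $\Bl_{C_a}F$. The class $1-\delta_a$ vanishes on $C_a$ and pulls back to $1$. So it is good by Lemmas \ref{5.6} and \ref{5.7}, and hence $\delta_a$ is good. Moreover $\delta_a$ vanishes on the other pieces of $C$ and on $\Bl_CF$, because they map to $\Bl_{C_a}F$. Thus $x-\sum m_a\delta_a$ vanishes on $C$ and on $\Bl_CF$. It is good by Lemma \ref{5.7}, and therefore so is $x$.
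\end{proof}

\bigskip

\section{Fixed point index and weighted Euler characteristic}\label{sec6}

In this section, we apply Theorem \ref{5.2} to the pseudogroup of local symmetries of a map or a vector field.

\subsection{The index formula}\label{S6.1}
Let $M$ be a manifold of dimension $n$. Let $f$ be an analytic vector field on $M$, or an analytic map from an open subset of $M$ to $M$. In the first case, a fixed point means a zero. Two germs of $f$ at fixed points are \emph{conjugate} if a germ of analytic diffeomorphism carries one to the other.

\begin{theo}\label{6.1}
Let $K$ be a finite union of compact connected components $K_i$ of the fixed locus of $f$. Then there is a constructible function $\nu:K\to\ZZ$ such that
\begin{enumerate}
\item $\nu(x)=\nu(y)$ whenever the germs of $f$ at $x$ and $y$ are conjugate;
\item $\ind(f,K_i)=\chi(K_i,\nu)$ for every $i$.
\end{enumerate}
\end{theo}

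\begin{proof}
A component $K_i$ with nonempty interior is a compact component of $M$ on which $f$ is zero or the identity. There we put $\nu=1$, and no such germ occurs on the other components. So we may assume that $K$ is nowhere dense.

Let $\Gamma$ consist of the local diffeomorphisms $\gamma:U\to U'$ with $\gamma(U\cap K)=U'\cap K$ which preserve $f$ near $U\cap K$. In local coordinates $t$ near $K$, let $\xi$ be the vector of components of the field, or the vector $t-f(t)$ in the case of a map. The entries of $\xi$ generate an ideal $\fa$, which we extend by the unit ideal away from $K$. It is $\Gamma$-invariant. Theorem \ref{2.3} gives a modification $\pi:Y\to M$ which makes $\fa$ monomial and is an isomorphism over $M\setminus K$. The boundary $\partial Y=\pi^{-1}(K)$ is compact.

Dividing $\pi^*\xi$ by the monomial, we obtain a nowhere vanishing vector. A change of coordinates transforms $\xi$ by the Jacobian matrix, modulo $\fa^2$. Hence the ray $u$ spanned by this vector is a well-defined invariant family in $\pi^*T_M$ along $\partial Y$. It is the continuous extension of the direction of the vector field which defines the index in \S\ref{S2.1}.

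The family $u$ is a cochain of degree $-1$ on $\partial Y$ with coboundary $1$. By Corollary \ref{4.7}, we have an equivalence $T_Y\sim\pi^*T_M$. Its isomorphism $\theta$ is homotopic to $d\pi$ in the interior. The equivalence carries $u$ to a null-homotopy of $1$ on $\partial Y$ with coefficients in $\cK_{T_Y}$. The cochains $c_I$ with $I\ne\emptyset$ from Lemma \ref{5.6} form a second one. Their difference is a class
\[ z\in h^{-1}(\partial Y;T_Y). \]
Under the Euler map, the two null-homotopies become those of the Euler cocycle defined by the nowhere vanishing sections $\theta^{-1}u$ and $\mathbf n$, where $\mathbf n$ is a positive combination of the $n_i$. Hence $\eps(z)\in H^{n-1}(\partial Y;o_Y)$ is the primary difference class of these two sections.

The image under $\pi$ of a collar of $\pi^{-1}(K_i)$ is a compact neighborhood of $K_i$ which deformation retracts onto $K_i$. Move the two sections across the collar to the outer boundary of this neighborhood. The first becomes homotopic to the field which defines $\ind(f,K_i)$. The second points out of the neighborhood, so it has index $\chi(K_i)$. With a suitable universal choice of the sign of $z$, we conclude that
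\[ \ind(f,K_i)-\chi(K_i)=\langle\eps(z),[\pi^{-1}(K_i)]\rangle. \]

By Corollary \ref{5.5} (2), $z$ is a sum of images of classes $z_j\in h^0_c(D_j)$, where the $D_j$ are the boundary hypersurfaces of $Y$. By Theorem \ref{5.2}, there are invariant constructible functions $\nu_j$ on $D_j$ such that the right side equals $\sum_j\chi(D_j\cap\pi^{-1}(K_i),\nu_j)$ for every $i$. Thus
\[ \nu=1+\sum_j(\pi|_{D_j})_*\nu_j \]
is $\Gamma$-invariant and satisfies (2). Since $K$ is open in the fixed locus, any conjugacy between germs at points of $K$ is represented by an element of $\Gamma$. This proves (1).
\end{proof}

In particular, if $M$ is compact and $f:M\to M$ is analytic, the Lefschetz number of $f$ is the Euler characteristic of its fixed locus weighted by $\nu$.

\subsection{Proportionality of indices}\label{S6.2}
The following consequences do not refer to $\nu$. We write $\chi_c$ for the Euler characteristic with compact supports.

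\begin{coro}\label{6.2}
Let $K$ and $K'$ be compact components of the fixed loci of $f$ and $f'$, which are both maps or both vector fields on manifolds of dimension $n$.
\begin{enumerate}
\item Let $Z$ be a relatively compact subanalytic set, and let $p:Z\to K$ and $p':Z\to K'$ be subanalytic maps whose fibers have constant $\chi_c$, equal to $a$ and $a'$ respectively. Suppose that for every $z\in Z$, the germ of $f$ at $p(z)$ is conjugate to that of $f'$ at $p'(z)$. Then
\[ a\cdot\ind(f,K)=a'\cdot\ind(f',K'). \]
\item If there is a subanalytic bijection $K\to K'$, not necessarily continuous, which matches conjugate germs, then $\ind(f,K)=\ind(f',K')$.
\item If the germs of $f$ at all points of $K$ are conjugate, then $\ind(f,K)$ is an integer multiple of $\chi(K)$.
\end{enumerate}
\end{coro}
\begin{proof}
Apply Theorem \ref{6.1} to the disjoint union of $f$ and $f'$. Then $\nu\circ p=\nu\circ p'$, and integrating this function over $Z$ with respect to $\chi_c$ gives (1). Taking for $Z$ the graph of the bijection gives (2). In (3), $\nu$ is constant.
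\end{proof}

No continuity in $z$ is required of the conjugacies. In contrast with Behrend's theorem, however, one cannot replace the germ of $f$ by the germ of its fixed scheme.

\begin{exam}\label{6.3}
Lift the holomorphic vector field $(x^2+y^3)\partial_x+xy\partial_y$ to the complex blowup of $\CC^2$ at the origin. In the charts $y=xw$ and $x=yt$, it is
\[ x^2\big((1+xw^3)\partial_x-w^4\partial_w\big)\quad\text{and}\quad y^2(t\partial_y+\partial_t). \]
So its zero scheme is the divisor $2C$, where $C\cong\PP^1$ is the exceptional curve. Its index is $2\int_Cc_1(T/\mathcal O(2C))=6$, where $T$ is the holomorphic tangent bundle. The zero scheme of the field $z^2\partial_z$ on $\PP^1\times\CC$ is also a double $\PP^1$, locally isomorphic to the first, but its index is $4$.
\end{exam}

Theorem \ref{6.1} provides common weights for any finite collection of components. Our construction depends on the collection, and we leave the following open.

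\begin{ques}\label{6.4}
Is there a single function on the set of all conjugacy classes of germs in dimension $n$ which can serve as $\nu$ for every $f$ and $K$?
\end{ques}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{Behr} K. Behrend, \emph{Donaldson-Thomas type invariants via microlocal geometry}, Ann. of Math. (2) \textbf{170} (2009), 1307--1338.

\bibitem{BeFa} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{BiMi} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{GoMa} M. Goresky and R. MacPherson, \emph{Local contribution to the Lefschetz fixed point formula}, Invent. Math. \textbf{111} (1993), 1--33.

\bibitem{GuNa} F. Guill\'en and V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 1--91.

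\bibitem{Hov} M. Hovey, \emph{Model category structures on chain complexes of sheaves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2441--2457.

\bibitem{IMT} Y. Ike, Y. Matsui and K. Takeuchi, \emph{Hyperbolic localization and Lefschetz fixed point formulas for higher-dimensional fixed point sets}, Int. Math. Res. Not. (2018), no. 15, 4852--4898.

\bibitem{KaSc} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. (2) \textbf{100} (1974), 423--432.

\bibitem{Mel} R. Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Int. Math. Res. Not. (1992), no. 3, 51--61.

\bibitem{Sai} S. Saito, \emph{General fixed point formula for an algebraic surface and the theory of Swan representations for two-dimensional local rings}, Amer. J. Math. \textbf{109} (1987), 1009--1042.

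\bibitem{Voe} V. Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely decomposable topologies}, J. Pure Appl. Algebra \textbf{214} (2010), 1384--1398.

\bibitem{Wlo} J. W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of G\"okova Geometry-Topology Conference 2008, G\"okova, 2009, 31--63.

\end{thebibliography}

\end{document}
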